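\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\NRP}{\mathbf{NRP}}
\newcommand{\NB}[1]{Nil$_{#1}$-Bohr$_0$}
\newcommand{\eps}{\epsilon}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title{Products with gaps and local nil-Bohr structure in semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in every commutative semigroup and for every $d$, each $\SG_d^*$ set agrees with a \NB{d} set on a thick subset of any given thick set, and that each \NB{d} set is $\SG_d^*$. This was known in the integers, by work of Host and Kra and of Cao and Zhao, and for difference sets ($d=1$), by work of Blahodatna, Detmold, Glasscock, and Le. We determine exactly which sets have this local structure and characterize the higher-order regionally proximal relations of commutative semigroup actions. For $d=1$, commutativity can be weakened to amenability. In the free group, the theorem fails for every $d$.
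\end{abstract}

\section{Introduction}

This paper compares two kinds of large subsets of a semigroup, one combinatorial and one dynamical. We give the definitions first and their history afterward.

Let $S$ be a discrete semigroup and $d\in\N$. Given $s_1,s_2,\ldots\in S$ and a finite, non-empty $\alpha\subseteq\N$, write $s_\alpha$ for the product of the $s_i$, $i\in\alpha$, in increasing order of index. Call $\alpha$ \emph{$d$-connected} if its consecutive elements differ by at most $d$. A set $A\subseteq S$ is
\begin{itemize}
\item an \emph{$\SG_d$ set} if, for some sequence, $s_\alpha\in A$ for all $d$-connected $\alpha$;
\item an \emph{$\IP_r$ set} if, for some sequence, $s_\alpha\in A$ for all non-empty $\alpha\subseteq[r]=\{1,\ldots,r\}$, and an \emph{$\IP_0$ set} if it is $\IP_r$ for all $r\geq1$;
\item a \emph{$\Delta$ set} if, for some sequence, $s_j\in s_iA$ for all $i<j$;
\item \emph{thick} if for every finite $F\subseteq S$ there is $s\in S$ with $Fs\subseteq A$.
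\end{itemize}
A star denotes the dual family: an $\SG_d^*$ set is one that meets every $\SG_d$ set. Every $\SG_d$ set is an $\IP_{d+1}$ set and a $\Delta$ set (consider the products $s_1\cdots s_j$), so $\Delta^*$ sets are $\SG_d^*$ for all $d$. As in \cite{BDGL}, a set $A$ is \emph{very strongly piecewise-$\mathcal F$} if for every thick $H$ there are a thick $H'\subseteq H$ and $B\in\mathcal F$ with $A\cap H'=B\cap H'$.

Suppose now that $S$ is commutative, and let $\iota:S\to G$ be the canonical homomorphism to its group of fractions. A map $\phi$ from $G$ to a filtered nilmanifold $M$ is \emph{polynomial} if it sends parallelepipeds to Host--Kra cubes \cite{JT}; see Section \ref{sec:cubes}. A set $B\subseteq S$ is \emph{\NB{d}} if
\[B\supseteq\{s\in S:\phi(\iota s)\in U\}\]
for such a map $\phi$, with $M$ of degree at most $d$ and $U$ an open neighborhood of $\phi(1)$. For $d=1$, these are the usual Bohr$_0$ sets, defined by homomorphisms into tori. For finitely generated $S$, they are the supersets of return-time sets in $d$-step nilsystems.

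\subsection{Sums with gaps in the integers, and difference sets in semigroups}

Bergelson, Furstenberg, and Weiss \cite{BFW} found piecewise Bohr structure in sets of integers that meet all large finite difference sets. Host and Kra \cite{HK} introduced $\SG_d$ sets and proved the first half of the next theorem by ergodic methods. They asked about the second half. Konieczny \cite{Kon} proved it with $\SG_{4d}^*$ in place of $\SG_d^*$, and Cao and Zhao \cite{CZ} recently proved it in full.

\begin{theorem}[\cite{HK,CZ}]
In $(\N,+)$, every $\SG_d^*$ set is very strongly piecewise \NB{d}, and every \NB{d} set is $\SG_d^*$.
\end{theorem}

Blahodatna, Detmold, Glasscock, and Le took the case $d=1$ beyond the integers, using topological dynamics.

\begin{theorem}[{\cite[Theorem A]{BDGL}}]\label{thm:BDGL}
In a commutative semigroup, every $\Delta^*$ set is very strongly piecewise Bohr$_0$.
\end{theorem}

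They ask for higher-order analogues in \cite[Section 6.1]{BDGL}, where they name two obstacles: finding the right combinatorial structure, and describing the relevant factors.

\subsection{Local nil-Bohr structure in commutative semigroups}

Our main result contains both theorems above. It requires no countability, cancellativity, or finite generation.

\begin{Main}\label{thm:A}
Let $S$ be a commutative semigroup and $d\in\N$.
\begin{enumerate}
\item If $A\subseteq S$ is $\SG_d^*$, then for every thick $H\subseteq S$ there are a thick $H'\subseteq H$ and a \NB{d} set $B$ with $A\cap H'=B\cap H'$.
\item Every \NB{d} subset of $S$ is $\SG_d^*$.
\end{enumerate}
\end{Main}

The indices are sharp (Corollary \ref{cor:misc}). We derive the first statement from a result on minimal ultrafilters, which also identifies the sets that satisfy its conclusion.

\begin{Main}\label{thm:B}
Let $S$ be a commutative semigroup and $d\in\N$. For a minimal ultrafilter $q\in\beta S$, the following are equivalent:
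\begin{enumerate}
\item every \NB{d} set belongs to $q$;
\item every member of $q$ is an $\SG_d$ set;
\item every member of $q$ is an $\IP_{d+1}$ set.
\end{enumerate}
A subset of $S$ is very strongly piecewise \NB{d} if and only if it belongs to every minimal ultrafilter with these properties.
\end{Main}

The proof uses no ergodic theory. We build the sequence $s_1,s_2,\ldots$ while holding, as a point in a space of dynamical cubes, a provisional choice of its next $d$ terms. Each step extends this cube by one dimension and then fixes its first direction. The facts about cubes that we need are due to Shao and Ye \cite{SY} and to Glasner, Gutman, and Ye \cite{GGY}. For the second statement of Theorem \ref{thm:A}, we follow Cao and Zhao in working with a compact subgroup of the Ellis group, but we use a degenerate cube where they use a central filtration.

The proofs naturally concern return times in systems of order $d$. To pass from these to nilmanifolds, we use the embedding theorem with which Candela, Gonz\'alez-S\'anchez, and Szegedy \cite{CGS} recently proved the Jamneshan--Tao conjecture. That preprint enters only through Proposition \ref{prop:char}, and it is not needed when $S$ is finitely generated.

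\subsection{Regional proximality of higher order}

An \emph{$S$-system} is an action of $S$ by continuous, not necessarily invertible, maps on a compact Hausdorff space $X$. Write $R(x,V)=\{s\in S:sx\in V\}$. Following Host, Kra, and Maass \cite{HKM}, put $(x,y)\in\RP^{[d]}$ if for all neighborhoods $U$ of $x$, $V$ of $y$, and $\mathcal N$ of the diagonal, there are $x'\in U$, $y'\in V$, and $s_1,\ldots,s_d\in S$ with $(s_\eps x',s_\eps y')\in\mathcal N$ for all non-empty $\eps\subseteq[d]$.

\begin{Main}\label{thm:C}
Let $S$ be a commutative semigroup, $X$ a minimal $S$-system, and $d\in\N$. Then $\RP^{[d]}$ is an equivalence relation, and the following are equivalent:
\begin{enumerate}
\item $(x,y)\in\RP^{[d]}$;
\item $R(x,V)\cap H$ is an $\SG_d$ set for all open $V\ni y$ and all thick $H\subseteq S$;
\item $R(x,V)$ is an $\IP_{d+1}$ set for all open $V\ni y$.
\end{enumerate}
\end{Main}

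This answers \cite[Question 6.1]{BDGL} and \cite[Question 7.1]{BDGL2} positively, and it yields a negative answer to \cite[Question 6.3]{BDGL}. For $\Z$-actions and without the thick set, the characterization is due to Huang, Shao, and Ye \cite{HSY}. \'Alvarez \cite{Alv} has related recurrence characterizations for finitely generated groups.

\subsection{Dropping commutativity}

In a non-commutative semigroup, tori must be replaced by compact groups. Call $B\subseteq S$ a \emph{unitary Bohr$_0$ set} if it contains the preimage of a neighborhood of the identity under a homomorphism $S\to\mathrm U(n)$. Such sets are $\Delta^*$ by the pigeonhole principle.

\begin{Main}\label{thm:D}
\begin{enumerate}
\item In a left amenable semigroup, every $\SG_1^*$ set, and hence every $\Delta^*$ set, is very strongly piecewise unitary Bohr$_0$.
\item The free group $F_2$ has a $\Delta^*$ subset that contains no set $R(z,W)\cap H$ in which $z$ is a point of a distal $F_2$-system, $W$ is a neighborhood of $z$, and $H$ is thick.
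\end{enumerate}
\end{Main}

Compact group rotations and nilsystems are distal, so the second statement rules out an extension of Theorem \ref{thm:A} to all semigroups for any $d$. We do not settle the amenable case for $d\geq2$.

\subsection{Outline}

Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:build} proves Theorem \ref{thm:B} and the first half of Theorem \ref{thm:A}, and Section \ref{sec:rec} proves the second half. Theorems \ref{thm:C} and \ref{thm:D} are proved in Sections \ref{sec:RP} and \ref{sec:noncomm}. Section \ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ultrafilters and minimal left ideals}

We use the following standard facts \cite{HS}. In the compact semigroup $\beta S$, the maps $p\mapsto pq$ ($q\in\beta S$) and $p\mapsto sp$ ($s\in S$) are continuous, and $A\in sp$ if and only if $s^{-1}A\in p$. The sets $\overline A=\{p:A\in p\}$ are clopen. A minimal left ideal $L$ is a minimal $S$-system, and its elements are the \emph{minimal ultrafilters}. It is the disjoint union of the groups $uL$, where $u$ runs over its idempotents, and $pu=p$ for all $p\in L$ and all such $u$. A set $H$ is thick if and only if $\overline H$ contains a minimal left ideal. Every $S$-system carries an action of $\beta S$, and on a distal system idempotents act as the identity. If $S$ is commutative, then $sp=ps$ for $s\in S$ and $p\in\beta S$.

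\begin{lemma}\label{lem:local}
Let $S$ be a semigroup and $L\subseteq\overline H$ a minimal left ideal. If $\overline B\cap L\subseteq\overline A$, then there is a thick $H'\subseteq H$ with $A\cap H'=(A\cup B)\cap H'$.
\end{lemma}

\begin{proof}
Take $H'=H\setminus(B\setminus A)$. Its closure contains $L$.
\end{proof}

From here through Section \ref{sec:RP}, $S$ is commutative and $G$ is its group of fractions. Every $G$-system is an $S$-system via $\iota$, and an $S$-equivariant map between $G$-systems is $G$-equivariant.

\begin{lemma}\label{lem:G}
Every minimal $G$-system is a minimal $S$-system. The action of $S$ on a minimal left ideal $L\subseteq\beta S$ extends to an action of $G$.
\end{lemma}

\begin{proof}
Let $Y$ be a minimal $S$-subsystem of a $G$-system. For $s\in S$, the set $sY\subseteq Y$ is closed and $S$-invariant, so $sY=Y$. Thus $Y$ is $G$-invariant, which gives the first statement.

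Let $u\in L$ be idempotent. The map $s\mapsto su=usu$ is a homomorphism from $S$ to the group $uL$, so it induces a homomorphism $\kappa:G\to uL$. The continuous maps $p\mapsto p\kappa(g)$ define an action of $G$ on $L$, and $p\kappa(\iota s)=psu=sp$.
\end{proof}

\subsection{Cubes and systems of order $d$}\label{sec:cubes}

Identify $\{0,1\}^k$ with the set of subsets of $[k]$. A \emph{cube morphism} is a map $\{0,1\}^l\to\{0,1\}^k$ each of whose coordinates has the form $0$, $1$, $\eps_i$, or $1-\eps_i$. A \emph{compact nilspace} is a compact Hausdorff space $Z$ with closed sets of \emph{cubes} $Q^k\subseteq Z^{\{0,1\}^k}$ satisfying three axioms: cubes are preserved by precomposition with cube morphisms; $Q^1=Z^2$; and every \emph{corner} extends to a cube. Here a corner is a map on $\{0,1\}^k\setminus\{[k]\}$ whose restrictions to the $k$ faces $\{\eps:i\notin\eps\}$ are cubes. The nilspace is \emph{$d$-step} if two $(d+1)$-cubes that agree off one vertex are equal. A \emph{morphism} of nilspaces is a map that preserves cubes.

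A \emph{filtered nilmanifold of degree at most $d$} is a quotient $M=N/\Lambda$. Here $N=N_0=N_1\geq\cdots\geq N_{d+1}=\{1\}$ is a Lie group filtered by closed subgroups with $[N_i,N_j]\subseteq N_{i+j}$, and $\Lambda$ is a discrete subgroup with $\Lambda\cap N_i$ cocompact in each $N_i$. Its $k$-cubes are the projections of elements of the group generated by the configurations equal to some $h\in N_i$ on a face of codimension $i$ and to $1$ elsewhere. With these cubes, $M$ is a compact $d$-step nilspace \cite{Can}. A map $\phi:G\to M$ is \emph{polynomial} if $(\phi(g_0g_\eps))_{\eps\subseteq[k]}$ is a cube for all $k$ and all $g_0,\ldots,g_k\in G$, where $g_\emptyset=1$. Taking products of nilmanifolds shows that finite intersections of \NB{d} sets are \NB{d}.

For a $G$-system $X$, let $G^k$ act on $X^{\{0,1\}^k}$ by $(gc)_\eps=g_\eps c_\eps$, and let $Q^k(X)$ be the closure of $\{(g_\eps x)_\eps:g\in G^k,\ x\in X\}$. These sets are preserved by cube morphisms. Put $(x,y)\in\NRP^{[d]}(X)$ if the configuration equal to $y$ at one vertex and to $x$ at all others lies in $Q^{d+1}(X)$. A \emph{system of order $d$} is a minimal $G$-system on which $\NRP^{[d]}$ is trivial.

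The next theorem is proved in \cite[Theorems 3.8, 4.10, 4.16, 6.1, Lemma A.5, and Section 7]{GGY}, following \cite{HKM,SY}. It does not require $X$ to be metrizable or $G$ to be countable.

\begin{theorem}\label{thm:GGY}
Let $X$ be a minimal $G$-system and $d,k\in\N$.
\begin{enumerate}
\item $\NRP^{[d]}(X)$ is a closed, invariant equivalence relation containing all proximal pairs. In particular, systems of order $d$ are distal.
\item A factor map $X\to Y$ sends $\NRP^{[d]}(X)$ onto $\NRP^{[d]}(Y)$.
\item For $x\in X$, the $G^k$-orbit closure of the constant configuration $x$ is the unique minimal subsystem of $\{c\in Q^k(X):c_\emptyset=x\}$.
\item $X/\NRP^{[d]}(X)$ has order $d$, and every system $Z$ of order $d$ is a compact $d$-step nilspace with cubes $Q^k(Z)$.
\end{enumerate}
\end{theorem}

\subsection{A dynamical description of \NB{d} sets}

We quote two structure theorems. The term \emph{finite-rank} serves here only to connect them.

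\begin{theorem}\label{thm:nilspace}
\begin{enumerate}
\item {\upshape(\cite{ACS}, \cite[Section 2.7]{Can})} Every metrizable compact $d$-step nilspace is an inverse limit of compact finite-rank $d$-step nilspaces.
\item {\upshape(\cite[Theorem 1.1]{CGS}, with \cite[Theorem 2.9.17]{Can})} Every compact finite-rank $d$-step nilspace admits a continuous injective morphism into a filtered nilmanifold of degree at most $d$.
\end{enumerate}
\end{theorem}

When $G$ is uncountable, a system need not have enough metrizable factors. The following lemma gets around this by giving up equivariance.

\begin{lemma}\label{lem:metric}
Every continuous real function $f$ on a compact $d$-step nilspace $Z$ factors through a continuous morphism onto a metrizable compact $d$-step nilspace.
\end{lemma}

\begin{proof}
For $F\subseteq C(Z,\R)$, let $\theta_F:Z\to\R^F$ be the evaluation map. Given a finite $F$, $k\in\N$, and $\eta>0$, there is a finite $F'\subseteq C(Z,\R)$ with the following two properties.
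\begin{enumerate}
\item[(a)] If $c,c'\in Q^{d+1}$ have the same image under $\theta_{F'}$ off the top vertex, then their top vertices have $\theta_F$-images at distance less than $\eta$.
\item[(b)] If $c^1,\ldots,c^k$ are $(k-1)$-cubes, with $c^i$ indexed by $\{\eps\subseteq[k]:i\notin\eps\}$, whose $\theta_{F'}$-images agree on the overlaps of these faces, then some $c\in Q^k$ satisfies $\|\theta_Fc_\eps-\theta_Fc^i_\eps\|<\eta$ for all $i\notin\eps$.
\end{enumerate}
Indeed, in each case the tuples satisfying the hypothesis form a compact set that shrinks as $F'$ grows. The tuples satisfying the conclusion form an open set, which contains the intersection of these compact sets because $Z$ is a $d$-step nilspace.

Choose a countable $\mathcal A\ni f$ that contains such an $F'$ for every finite $F\subseteq\mathcal A$, every $k$, and every rational $\eta>0$. Give $Y=\theta_{\mathcal A}(Z)$ the cubes $\theta_{\mathcal A}(Q^k)$. These sets are closed, and they inherit the first two axioms. By (b), each corner of $Y$ is a limit of restrictions of cubes, so it extends to a cube. By (a), $Y$ is $d$-step.
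\end{proof}

\begin{proposition}\label{prop:char}
A set $B\subseteq S$ is \NB{d} if and only if $B\supseteq R(z,W)$ for some system $Z$ of order $d$, some $z\in Z$, and some open $W\ni z$.
\end{proposition}

\begin{proof}
Let $\phi:G\to M$ be polynomial, with $M$ of degree at most $d$, and let $Z$ be the orbit closure of $\phi$ in $M^G$ under the shift. Evaluating an element of $Q^{d+1}(Z)$ at any $h\in G$ gives a cube of $M$. Hence two elements of $Q^{d+1}(Z)$ that agree off one vertex are equal.

Let $e\in\beta G$ be a minimal idempotent. Letting $g_{d+1},\ldots,g_1$ tend to $e$ in turn shows that $(\phi,e\phi,\ldots,e\phi)\in Q^{d+1}(Z)$. The constant configuration $e\phi$ is also a cube, so $e\phi=\phi$. Thus $Z$ is minimal, and it has order $d$. The set $\{s:\phi(\iota s)\in U\}$ equals $R(\phi,W)$ for $W=\{\psi\in Z:\psi(1)\in U\}$.

Conversely, let $Z$, $z$, and $W$ be given. Apply Lemma \ref{lem:metric} to a function equal to $1$ at $z$ and to $0$ off $W$, and then apply both parts of Theorem \ref{thm:nilspace}. We obtain a continuous morphism $\Theta:Z\to M$, with $M$ of degree at most $d$, and an open $U\ni\Theta z$ such that $\Theta^{-1}U\subseteq W$. The map $\phi(g)=\Theta(gz)$ is polynomial, and $\{s:\phi(\iota s)\in U\}\subseteq R(z,W)$.
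\end{proof}

For finitely generated $S$, systems of order $d$ are inverse limits of $d$-step nilsystems \cite{HKM,GMV}. In that case the proposition shows that our definition agrees with the one via nilsystems used in \cite{HK}.

\begin{lemma}\label{lem:null}
Let $L\subseteq\beta S$ be a minimal left ideal, $q\in L$, and $u\in L$ an idempotent. The following are equivalent:
\begin{enumerate}
\item every \NB{d} set belongs to $q$;
\item $qz=z$ for every point $z$ of every system of order $d$;
\item $(u,q)\in\NRP^{[d]}(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements are equivalent by Proposition \ref{prop:char}. Let $\pi:L\to L/\NRP^{[d]}(L)$ be the quotient map. If 2 holds, then $\pi(q)=\pi(qu)=q\pi(u)=\pi(u)$, which is 3. If 3 holds and $z$ lies in a system $Z$ of order $d$, then $p\mapsto pz$ is a factor map $L\to Z$. Theorem \ref{thm:GGY} gives $qz=uz=z$.
\end{proof}

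\section{Products with gaps in minimal ultrafilters}\label{sec:build}

Fix a minimal left ideal $L\subseteq\beta S$ and $q\in L$, and let $u\in L$ be the idempotent with $uq=q$. In the first two subsections we assume that
\begin{equation}\label{eq:hyp}
(u,q)\in\NRP^{[d]}(L).
\end{equation}
Let $\Omega_k$ be the set of non-empty subsets of $[k]$, and let $Y_k\subseteq L^{\Omega_k}$ be the $G^k$-orbit closure of the constant configuration $\bu=(u,\ldots,u)$. The space $Y_0$ is a single point. By Theorem \ref{thm:GGY}, each $Y_k$ is minimal. By Lemma \ref{lem:G} applied to $S^k$, the orbit $S^k\bu$ is dense in $Y_k$.

\subsection{Extending a cube}

For $w\in L^{\Omega_k}$, define $w^+\in L^{\Omega_{k+1}}$ by
\[w^+_{\{k+1\}}=q,\qquad w^+_\eps=w^+_{\eps\cup\{k+1\}}=w_\eps\quad(\eps\in\Omega_k).\]

\begin{lemma}\label{lem:extend}
Assume \eqref{eq:hyp}. If $0\leq k\leq d$ and $w\in Y_k$, then $w^+\in Y_{k+1}$.
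\end{lemma}

\begin{proof}
Put $e=\bu^+$. Placing $u$ at the vertex $\emptyset$ extends $e$ to a configuration equal to $q$ at one vertex and to $u$ at all others. By \eqref{eq:hyp} and invariance under cube morphisms, this configuration lies in $Q^{k+1}(L)$.

The map $(p_\eps)\mapsto(p_\eps e_\eps)$ on $L^{\Omega_{k+1}}$ is continuous and $G^{k+1}$-equivariant. It sends $\bu$ to $e$, since $uu=u$ and $uq=q$. Hence the orbit closure of $e$ is minimal, and the uniqueness in Theorem \ref{thm:GGY}(3) gives $e\in Y_{k+1}$.

For $g\in G^k$ we now have $(g\bu)^+=(g,1)e\in Y_{k+1}$. The lemma follows because $w\mapsto w^+$ is continuous.
\end{proof}

\subsection{Building the sequence}

\begin{theorem}\label{thm:build}
Assume \eqref{eq:hyp}. Every $C\in q$ is an $\SG_d$ set.
\end{theorem}

\begin{proof}
Suppose that $s_1,\ldots,s_n$ have been chosen, where $n\geq0$. For $1\leq j\leq d+1$, let $C^n_j$ be the set of $t\in C$ such that $s_\alpha t\in C$ for all $d$-connected $\alpha\subseteq[n]$ with $\max\alpha\geq n+j-d$. Then $C^0_j=C$ and $C^n_{d+1}=C$. Distinguishing whether or not $n+1\in\alpha$, we see that
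\begin{equation}\label{eq:rec}
C^{n+1}_j=C^n_{j+1}\cap s_{n+1}^{-1}C^n_1\qquad(1\leq j\leq d).
\end{equation}
If $s_{n+1}\in C^n_1$ for every $n\geq0$, then $s_\alpha\in C$ for every $d$-connected $\alpha$. We will arrange this while maintaining the following statement.
\begin{quote}
$(P_n)$\quad There is $w\in Y_d$ such that $C^n_{\min\eps}\in w_\eps$ for all $\eps\in\Omega_d$.
\end{quote}
Applying Lemma \ref{lem:extend} $d$ times, starting from $Y_0$, shows that $(q,\ldots,q)\in Y_d$. Thus $(P_0)$ holds.

Let $w$ witness $(P_n)$. Then $w^+\in Y_{d+1}$. Since $C^n_{d+1}=C\in q$, we have $C^n_{\min\eps}\in w^+_\eps$ for all $\eps\in\Omega_{d+1}$. This is an open condition, so there is $t\in S^{d+1}$ with
\begin{equation}\label{eq:t}
C^n_{\min\eps}\in t_\eps u\qquad(\eps\in\Omega_{d+1}).
\end{equation}
As $r\in S$ tends to $u$, we have $t_1r\to t_1u$ and $t_\eps ru\to t_\eps uu=t_\eps u$. By \eqref{eq:t}, we can therefore choose $r\in S$ such that
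\[t_1r\in C^n_1\qquad\text{and}\qquad C^n_1\in t_\eps ru\ \text{ whenever }1\in\eps\in\Omega_{d+1}.\]
Put $s_{n+1}=t_1r$ and $w'=(t_2,\ldots,t_{d+1})\bu\in Y_d$.

Let $\eps\in\Omega_d$, $j=\min\eps$, and $\eps'=\{i+1:i\in\eps\}$. By \eqref{eq:t}, the ultrafilter $w'_\eps=t_{\eps'}u$ contains $C^n_{j+1}$. By the choice of $r$, the ultrafilter $s_{n+1}w'_\eps=t_{\{1\}\cup\eps'}ru$ contains $C^n_1$. Hence $C^{n+1}_j\in w'_\eps$ by \eqref{eq:rec}, and $(P_{n+1})$ holds.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:B} and the first half of Theorem \ref{thm:A}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Lemma \ref{lem:null} and Theorem \ref{thm:build} show that 1 implies 2, and 2 clearly implies 3. Assume 3, and let $z$ be a point of a system $Z$ of order $d$. For each open $V\ni qz$, the set $R(z,V)$ belongs to $q$ and so is $\IP_{d+1}$. Thus $(z,qz,\ldots,qz)\in Q^{d+1}(Z)$. Comparing with the constant cube gives $qz=z$, and 1 follows from Lemma \ref{lem:null}.

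Suppose that $A$ belongs to every minimal ultrafilter satisfying 1. Let $H$ be thick, and choose a minimal left ideal $L\subseteq\overline H$. The intersection of the closed sets $\overline B\cap L$, over all \NB{d} sets $B$, lies in the open set $\overline A$. By compactness, $\overline B\cap L\subseteq\overline A$ for a single such $B$. The set $A\cup B$ is \NB{d}, so Lemma \ref{lem:local} gives the required $H'$.

Conversely, suppose that $A\notin q$, where $q$ satisfies 1 and lies in the minimal left ideal $L$. Let $u\in L$ be idempotent, and put
\[H=\{s\in S: s\in A\iff A\in su\}.\]
Since $pu=p$ for $p\in L$, we have $L\subseteq\overline H$, so $H$ is thick. Let $H'\subseteq H$ be thick, and let $B\supseteq R(z,W)$ be as in Proposition \ref{prop:char}. The set $\{p\in L:A\notin p,\ pz\in W\}$ is open in $L$ and contains $q$. By minimality, the visit times of $u$ to it form a syndetic set, which meets $H'$. For such a time $s\in H'$ we have $s\notin A$ and $sz=suz\in W$. Hence $A\cap H'\neq B\cap H'$.
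\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
The complement of an $\SG_d^*$ set $A$ is not an $\SG_d$ set. So $A$ belongs to every ultrafilter satisfying statement 2 of Theorem \ref{thm:B}, and that theorem applies.
\end{proof}

\section{Recurrence along products with gaps}\label{sec:rec}

Let $Z$ be a system of order $d$, and let $E\subseteq Z^Z$ be its enveloping semigroup. Since $Z$ is distal, $E$ is a group. We use the same symbols for elements of $S$ or $G$ and for their images in $E$. Right multiplication in $E$ is continuous, as is left multiplication by elements of $G$. In a compact right-topological group, a non-empty closed subsemigroup $K$ is a subgroup: for $a\in K$, the closed subsemigroup $Ka$ contains an idempotent, which must be the identity.

\subsection{Cubes in the Ellis group}

Let $\mathcal C\subseteq E^{\{0,1\}^{d+1}}$ be the closure of $\{(g_0g_\eps)_\eps:g_0,\ldots,g_{d+1}\in G\}$. It is a closed subsemigroup, hence a group, and it is preserved by cube morphisms from $\{0,1\}^{d+1}$ to itself. For $c\in\mathcal C$ and $z\in Z$, we have $(c_\eps z)_\eps\in Q^{d+1}(Z)$. Therefore two elements of $\mathcal C$ that agree off one vertex are equal.

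For $\eps\subseteq[d+1]$, write $\hat\eps=\{\min(i,d):i\in\eps\}\subseteq[d]$.

\begin{lemma}\label{lem:degenerate}
Let $K$ be a subgroup of $E$, and let $c\in\mathcal C$ be such that $c_\eps$ depends only on $\hat\eps$. If $c_\eps\in K$ whenever $\hat\eps\neq[d]$, then $c_{[d+1]}\in K$.
\end{lemma}

\begin{proof}
For $i=1,\ldots,d-1$ in turn, replace $c$ by $(c_{\eps\setminus\{i\}}^{-1}c_\eps)_\eps\in\mathcal C$. Each replacement preserves the hypotheses and the coset $Kc_{[d+1]}$. At the end, $c_\eps=1$ unless $\eps\supseteq[d-1]$. The cube $(c_{\eps\cup\{d,d+1\}})_\eps$ then agrees with $c$ off the vertex $[d-1]$. So it agrees there as well, and $c_{[d+1]}=c_{[d-1]}\in K$.
\end{proof}

\subsection{Proof of the second half of Theorem \ref{thm:A}}

By Proposition \ref{prop:char}, the following theorem implies Theorem \ref{thm:A}(2). The partial products along residue classes and the subgroup $K$ in its proof have counterparts in \cite{CZ}.

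\begin{theorem}
For every sequence $s_1,s_2,\ldots\in S$, the identity of $E$ lies in the closure $\Sigma$ of $\{s_\alpha:\alpha\text{ is $d$-connected}\}$.
\end{theorem}

\begin{proof}
Call a finite, possibly empty, set $\gamma\subseteq\N$ \emph{sparse} if it does not contain $d$ consecutive integers. With $s_\emptyset=1$, put
\[K_N=\overline{\{s_\gamma^{-1}:\gamma\subseteq(N,\infty)\text{ is sparse}\}},\qquad K=\bigcap_{N}K_N.\]
Let $k,k'\in K$, and let $\gamma\subseteq(N,\infty)$ be sparse. The union of $\gamma$ with a sparse set lying far enough to its right is sparse, so $s_\gamma^{-1}k'\in K_N$. Letting $s_\gamma^{-1}\to k$ gives $kk'\in K_N$. Thus $K$ is a closed subsemigroup containing $1$, and hence a subgroup.

For $r\in[d]$ and $m<n$, define
\[I_r(m,n)=\{jd+r:m\leq j<n\},\qquad a_r(n)=s_{I_r(0,n)},\]
so that $s_{I_r(m,n)}=a_r(m)^{-1}a_r(n)$. Fix a non-principal ultrafilter $\omega$ on $\N$, and put
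\[p_r=\lim_{n\to\omega}a_r(n),\qquad \bar p_r=\lim_{n\to\omega}a_r(n)^{-1},\qquad P=p_1\cdots p_d,\qquad\bar P=\bar p_d\cdots\bar p_1.\]
By the continuity properties of $E$, any maps $h_i:\N\to G$ satisfy
\[\lim_{n_1\to\omega}\cdots\lim_{n_l\to\omega}h_1(n_1)\cdots h_l(n_l)=\Big(\lim_\omega h_1\Big)\cdots\Big(\lim_\omega h_l\Big),\]
and only tuples with $n_1<\cdots<n_l$ matter in this limit.

\medskip\noindent\emph{Step 1: $P\bar P\in K$.} For $n_1<\cdots<n_{2d+1}$, consider the disjoint sets
\[\gamma_r=I_r(n_r,n_{2d+2-r})\ \ (r<d),\qquad\gamma_d=I_d(n_d,n_{d+1}),\qquad\gamma_{d+1}=I_d(n_{d+1},n_{d+2}).\]
Put $g_i=s_{\gamma_i}^{-1}$, and let $c=\lim_{n_1\to\omega}\cdots\lim_{n_{2d+1}\to\omega}(g_\eps)_\eps\in\mathcal C$. Each of $g_d$, $g_{d+1}$, and $g_dg_{d+1}$ has the form $a_d(n)a_d(n')^{-1}$, where $n<n'$ are two of $n_d,n_{d+1},n_{d+2}$. Therefore
\[c_\eps=p_{r_1}\cdots p_{r_l}\,\bar p_{r_l}\cdots\bar p_{r_1},\qquad\text{where }\hat\eps=\{r_1<\cdots<r_l\}.\]
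If $\hat\eps\neq[d]$, then $\bigcup_{i\in\eps}\gamma_i$ misses a residue class modulo $d$. It is thus sparse, and it lies to the right of $n_1$, so $c_\eps\in K$. By Lemma \ref{lem:degenerate}, $P\bar P=c_{[d+1]}\in K$.

\medskip\noindent\emph{Step 2: $\bar PKP\subseteq\Sigma$.} Let $m_1,\ldots,m_d\leq m$ and $n_1,\ldots,n_d\geq n$, where $n\geq m+2$, and let $\gamma\subseteq((m+1)d,(n-1)d]$ be sparse. We claim that
\[\alpha=\Big(\bigcup_{r=1}^dI_r(m_r,n_r)\Big)\setminus\gamma\]
is $d$-connected. If $i\in\alpha$ and $i\leq md$, then $i+d\in\alpha$. If $i\in\alpha$ and $i>nd$, then $i-d\in\alpha$. Within $(md,nd]$, the set $\alpha$ omits only the sparse set $\gamma$. This proves the claim, and so
\[a_d(m_d)^{-1}\cdots a_1(m_1)^{-1}\,s_\gamma^{-1}\,a_1(n_1)\cdots a_d(n_d)=s_\alpha\in\Sigma.\]
Given $k\in K$, first let $n_d,\ldots,n_1\to\omega$ in turn. Next let $s_\gamma^{-1}\to k$ through sparse sets $\gamma\subseteq((m+1)d,\infty)$. Finally let $m_1,\ldots,m_d\to\omega$ in turn. We obtain $\bar PkP\in\Sigma$.

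\medskip
By Step 1, we may take $k=(P\bar P)^{-1}$ in Step 2. Then $1=\bar PkP\in\Sigma$.
\end{proof}

\section{The regionally proximal relations}\label{sec:RP}

\subsection{Proof of Theorem \ref{thm:C}}

We first pass to an invertible extension of $X$. Fix $x_0\in X$ and a minimal left ideal $L_0$, and let $\tilde X\subseteq X^G$ be the image of $L_0$ under $p\mapsto((gp)x_0)_{g\in G}$. With the shift action, $\tilde X$ is a $G$-factor of $L_0$, so it is minimal. Its points satisfy $\xi(\iota(s)g)=s\xi(g)$, and $\rho(\xi)=\xi(1)$ defines an $S$-factor map $\rho:\tilde X\to X$.

Two points with the same image under $\rho$ agree on $\iota S$. Since $\iota S$ contains a translate of every finite subset of $G$, they are proximal. By Theorem \ref{thm:GGY}(1), the quotient map $\tilde X\to Z=\tilde X/\NRP^{[d]}(\tilde X)$ therefore has the form $\pi\circ\rho$ for an $S$-factor map $\pi:X\to Z$. We show that statements 1, 2, and 3 are all equivalent to $\pi x=\pi y$. This also shows that $\RP^{[d]}$ is an equivalence relation.

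\emph{$\pi x=\pi y$ implies 2.} Lift $(x,y)$ to $(\xi,\xi')\in\NRP^{[d]}(\tilde X)$. Let $H$ be thick and $L\subseteq\overline H$ a minimal left ideal. Theorem \ref{thm:GGY}(2), applied to the factor map $p\mapsto p\xi$, gives $(p,p')\in\NRP^{[d]}(L)$ with $p\xi=\xi$ and $p'\xi=\xi'$. Let $uL$ be the group containing $p$, and put $q=p'p^{-1}$. Right multiplication by $p^{-1}$ is a factor map $L\to L$, so $(u,q)\in\NRP^{[d]}(L)$. Moreover,
\[p^{-1}\xi=p^{-1}p\xi=u\xi=up\xi=p\xi=\xi.\]
Hence $q\xi=\xi'$ and $qx=y$. For open $V\ni y$, the set $R(x,V)\cap H$ belongs to $q$. It is an $\SG_d$ set by Lemma \ref{lem:null} and Theorem \ref{thm:B}.

\emph{2 implies 3.} Take $H=S$.

\emph{3 implies 1.} Given $U$, $V$, and $\mathcal N$, choose an open $V'$ with $y\in V'\subseteq V$ and $V'\times V'\subseteq\mathcal N$. Choose $s_1,\ldots,s_{d+1}$ whose products all lie in $R(x,V')$, and take $x'=x$ and $y'=s_{d+1}x$.

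\emph{1 implies $\pi x=\pi y$.} The pair $(\pi x,\pi y)$ belongs to $\RP^{[d]}$ in $Z$. By minimality, the point $y'$ in the definition may be taken in the orbit of $x'$. By compactness, there is then $c\in Q^{d+1}(Z)$ with $c_\emptyset=\pi x$, $c_{\{d+1\}}=\pi y$, and $c_{\eps\cup\{d+1\}}=c_\eps$ for all $\eps\in\Omega_d$. The cube $(c_{\eps\setminus\{d+1\}})_\eps$ agrees with $c$ off the vertex $\{d+1\}$, so $\pi x=\pi y$. \qed

\subsection{Consequences}

The first statement below was anticipated for the integers in \cite[Section 6.1]{BDGL}. The second shows that Theorem \ref{thm:A} is sharp, and the third answers \cite[Question 6.3]{BDGL}.

\begin{corollary}\label{cor:misc}
\begin{enumerate}
\item In a commutative semigroup, every $\IP_0^*$ set is very strongly piecewise \NB{d} for some $d$.
\item For $d\geq2$, some \NB{d} subset of $\Z$ is not $\SG_{d-1}^*$ and contains no intersection of a \NB{d-1} set with a thick set.
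\item Some $A\subseteq\Z$ is not an $\IP$ set, although $A\cap H$ is an $\IP_0$ set for every thick $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. The complement of an $\IP_0^*$ set fails to be $\IP_{d+1}$ for some $d$, so the set is $\SG_d^*$.

2. Take a minimal $d$-step nilsystem with distinct points $(x,y)\in\RP^{[d-1]}$, such as the standard affine skew product on the $d$-torus. Let $U\ni x$ and $V\ni y$ be disjoint open sets. By Theorem \ref{thm:C}, $R(x,V)\cap H$ is an $\SG_{d-1}$ set for every thick $H$. By Theorem \ref{thm:A}(2), it meets every \NB{d-1} set. Since it misses $R(x,U)$, the set $R(x,U)$ has both properties.

3. Let $X$ be Furstenberg's minimal distal skew product that is not uniquely ergodic \cite{Fur}. The factors $X/\RP^{[d]}$ are inverse limits of minimal nilsystems \cite{HKM}, so they and their inverse limit are uniquely ergodic. Hence some pair $x\neq y$ lies in $\RP^{[d]}$ for all $d$. Choose an open $V\ni y$ with $x\notin\overline V$, and put $A=R(x,V)$. By Theorem \ref{thm:C}, $A\cap H$ is $\IP_0$ for all thick $H$. Every idempotent ultrafilter fixes $x$, so none contains $A$, and $A$ is not an $\IP$ set.
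\end{proof}

\section{Non-commutative semigroups}\label{sec:noncomm}

\subsection{Amenable semigroups}

The argument uses the classical splitting into compact and weakly mixing parts, which is also the source of Bohr structure in product sets of amenable groups \cite{BBF}.

\begin{proof}[Proof of Theorem \ref{thm:D}(1)]
Let $H$ be thick, $L\subseteq\overline H$ a minimal left ideal, and $u\in L$. A left invariant mean is an $S$-invariant Radon probability measure on $\beta S$, and its image under $p\mapsto pu$ is such a measure on $L$. Let $\mu$ be an extreme invariant Radon probability measure on $L$, and let $m$ be the corresponding mean, so that $m(D)=\mu(\overline D)$. By minimality, $\mu$ has support $L$. The operators $U_sf(p)=f(sp)$ are isometries of $L^2(\mu)$, and by extremality their common fixed vectors are the constants.

Let $K$ be the closure of the image of $S$ in the product of the groups $\mathrm U(n)$, taken over all homomorphisms $S\to\mathrm U(n)$. It is a compact group. Let $\chi:\beta S\to K$ be the continuous extension of the natural map. The measure $\chi_*\mu$ is invariant under a dense set of left translations, so it is Haar measure. Put $\mathcal K=\{f_0\circ\chi:f_0\in L^2(K)\}$.

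\medskip\noindent\emph{Step 1: every finite-dimensional invariant subspace of $L^2(\mu)$ lies in $\mathcal K$.} Let $F$ be the column vector formed from an orthonormal basis of the subspace. Then $F(sp)=\sigma(s)F(p)$ almost everywhere, for a homomorphism $\sigma:S\to\mathrm U(n)$. The continuous extension of $\sigma$ to $\beta S$ factors through $\chi$. The function $p\mapsto\sigma(p)^{-1}F(p)$ is invariant, hence constant, and so the entries of $F$ lie in $\mathcal K$.

\medskip\noindent\emph{Step 2: if $f\perp\mathcal K$ and $h\in L^2(\mu)$, then $m_s|\langle U_sf,h\rangle|^2=0$.} Here $m_s$ denotes the mean in the variable $s$. Define a positive operator $T$ by
\[\langle Tf_1,f_2\rangle=m_s\big[\langle U_sf_1,h\rangle\overline{\langle U_sf_2,h\rangle}\big].\]
By Bessel's inequality, its trace is at most $\|h\|^2$, so it is compact. Since $U_sU_t=U_{ts}$ and $m$ is left invariant, each isometry $U_t$ preserves the quadratic form of $T$. If $T\neq0$, then $U_t$ maps the top eigenspace of $T$ into itself. That space has finite dimension, so $U_t$ maps it onto itself and preserves its orthogonal complement. By induction, every eigenspace with positive eigenvalue is invariant. These eigenspaces lie in $\mathcal K$ by Step 1, so $Tf=0$.

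\medskip\noindent\emph{Step 3: if $m(C\cap B)>0$ for every unitary Bohr$_0$ set $B$, then $C$ is an $\SG_1$ set.} Let $O\subseteq S$ satisfy $m(O)>0$. Let $f_0\circ\chi$ and $h_0\circ\chi$ be the projections of $1_{\overline O}$ and $1_{\overline C}$ to $\mathcal K$, so that $f_0,h_0\geq0$. We have $m(C\cap s^{-1}O)=\langle U_s1_{\overline O},1_{\overline C}\rangle$, and the function $x\mapsto\int f_0(xy)h_0(y)\,dy$ is continuous. Step 2 therefore gives
\[m_s\big[1_O(s)\,m(C\cap s^{-1}O)\big]=\int_K\Big(\int_Kf_0(x)f_0(xy)\,dx\Big)h_0(y)\,dy.\]
The inner integral is continuous and non-negative in $y$, and it is positive at the identity. By hypothesis, $h_0$ has positive integral over every neighborhood of the identity. Hence the expression is positive, and some $s\in O$ satisfies $m(C\cap s^{-1}O)>0$.

Starting from $O_0=C$, we can thus choose $s_n\in O_{n-1}$ so that $O_n=C\cap s_n^{-1}O_{n-1}$ has positive mean. Then $s_i\cdots s_j\in C$ for all $i\leq j$.

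\medskip
If $A$ is $\SG_1^*$, then Step 3 applied to $S\setminus A$ gives a unitary Bohr$_0$ set $B$ with $m(B\setminus A)=0$. Since $\mu$ has support $L$, it follows that $\overline B\cap L\subseteq\overline A$. Lemma \ref{lem:local} completes the proof.
\end{proof}

\subsection{The free group}

\begin{proof}[Proof of Theorem \ref{thm:D}(2)]
Let $a,b$ generate $F_2$. We use Brooks' counting quasimorphism \cite{Bro}: let $\varphi(g)$ be the number of occurrences of $ab$ minus the number of occurrences of $b^{-1}a^{-1}$ in the reduced word $g$. Write $g=g'c$, $h=c^{-1}h'$, and $gh=g'h'$ without cancellation. Each of the three junctions contributes at most $1$, and $\varphi(c^{-1})=-\varphi(c)$, so $|\varphi(gh)-\varphi(g)-\varphi(h)|\leq3$.

Let $\Phi:\beta F_2\to\Z/20\Z$ be the continuous extension of $\varphi\bmod20$, and let $J=\{-3,\ldots,3\}\subseteq\Z/20\Z$. Taking iterated limits gives
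\begin{equation}\label{eq:quasi}
\Phi(pq)-\Phi(p)-\Phi(q)\in J\qquad(p,q\in\beta F_2).
\end{equation}
Put $A=\{g\in F_2:\Phi(g)\in J\}$. Any sequence has terms with $\Phi(s_i)=\Phi(s_j)$ and $i<j$, and then $s_i^{-1}s_j\in A$ by \eqref{eq:quasi}. So $A$ is $\Delta^*$.

Let $H$ be thick, $L\subseteq\overline H$ a minimal left ideal, and $u\in L$ an idempotent. By \eqref{eq:quasi}, $\Phi(u)\in J$. Choose idempotents $v$ and $w$ in the closures of $\{a^n:n\geq1\}$ and $\{b^n:n\geq1\}$, respectively. Then $(vw)^{10}$ is an iterated limit of words $a^{n_1}b^{n_2}\cdots a^{n_{19}}b^{n_{20}}$ with positive exponents, so $\Phi((vw)^{10})=10$. The ultrafilter $q=(vw)^{10}u\in L$ satisfies
\[\Phi(q)\in10+J+J=\{4,\ldots,16\},\]
and hence $A\notin q$. As a product of idempotents, $q$ fixes every point $z$ of every distal system. Thus $(R(z,W)\cap H)\setminus A$ belongs to $q$ for every neighborhood $W$ of $z$, and in particular it is non-empty.
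\end{proof}

\section{Open directions}\label{sec:open}

\subsection{Higher order in amenable groups}

Theorems \ref{thm:A} and \ref{thm:D} leave out non-commutative amenable groups with $d\geq2$. Our proof of Theorem \ref{thm:build} does not extend to them, because ordered cubes $(g_\eps)_\eps$ in a non-abelian group are not closed under multiplication.

\begin{question}
Let $G$ be an amenable group and $d\geq2$. Does every $\SG_d^*$ subset of $G$ agree, on a thick subset of any thick set, with a set containing the return times of a point in a distal system? If so, which distal systems are needed?
\end{question}

\subsection{A density version}

Steps 1--3 in the proof of Theorem \ref{thm:D}(1) apply to every extreme left invariant mean $m$. They produce a unitary Bohr$_0$ set $B$ with $m(B\setminus A)=0$. We have not proved a higher-order counterpart.

\begin{question}
Let $S$ be a commutative semigroup, $m$ an extreme invariant mean, and $A$ an $\SG_d^*$ set. Is there a \NB{d} set $B$ with $m(B\setminus A)=0$?
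\end{question}

\end{document}
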